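\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}
\title[Homology of strong ideals]{Homology of strong ideals for Kac-Moody Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every subalgebra of finite codimension in the positive part of a symmetrizable Kac-Moody algebra is finitely presented and has finite dimensional homology in each degree. This follows from a finiteness criterion for ideals in positively graded Lie algebras. For the strong ideals containing the derived algebra we compute the homology in terms of the topology of the Bruhat order.
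\end{abstract}
\maketitle

\section{Introduction, motivation and description of the results}\label{s1}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a complex symmetrizable Kac-Moody algebra with Borel subalgebra $\fb=\fh\oplus\fn_+$ and Weyl group $W$. Following Baur and Mazorchuk \cite{BM}, we call an ideal of $\fb$ {\em strong} if it is a subspace of finite codimension in $\fn_+$. For finite dimensional $\fg$ these are the ad-nilpotent ideals studied in \cite{CP}. For untwisted affine $\fg$, the strong ideals which are sums of full root spaces are classified in \cite{BM}, and in type $A$ their generators as ideals are counted. That work rests on the periodicity of affine root systems.

Here we study strong ideals as Lie algebras in their own right, in all types. The first question is whether they have finitely many generators, relations and higher syzygies. In indefinite type one might expect a negative answer. The algebra $\fn_+$ then contains non-abelian free Lie algebras, see \cite[11.12]{Ka}, and in such a free algebra even an ideal of codimension one is not finitely generated. One can remove ad-nilpotent root vectors one at a time without losing finite generation, but this procedure stops at the first imaginary root. Nevertheless, we have the following:

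\begin{theorem}\label{tmain}
Let $\fa$ be any Lie subalgebra of finite codimension in $\fn_+$, for example a strong ideal.
\begin{enumerate}[$($a$)$]
\item\label{tmain.1} The Lie algebra $\fa$ is finitely presented.
\item\label{tmain.2} Every irreducible integrable lowest weight $\fg$-module $V$ has a resolution by finitely generated free $U(\fa)$-modules. In particular, $H_q(\fa)$ and $H_q(\fa,V)$ are finite dimensional for all $q$.
\end{enumerate}
\end{theorem}

For nilradicals of parabolic subalgebras with finite dimensional Levi factor, the homology is given by the theorems of Kostant \cite{Ko} and Garland and Lepowsky \cite{GL}. For ideals in affine $\mathfrak{sl}_2$ we refer to \cite{RF,We}. For affine $\fg$ and $q=0$, claim \eqref{tmain.2} is the statement behind the finite dimensionality of conformal blocks, see \cite{TUY}. Finite dimensionality of homology for graded subalgebras of finite codimension in Lie algebras of vector fields was conjectured by Gelfand in 1970. It was proved in \cite{Go} for the line and in \cite{FKK} in general, in the latter case using a Noetherian property of modules of tensor fields.

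We derive Theorem~\ref{tmain} from a criterion valid for all positively graded Lie algebras in characteristic zero. It says that the finiteness properties of a graded ideal of finite codimension are detected by one-dimensional representations of the quotient. For abelian quotients this is the Lie algebra form of a theorem of Dwyer and Fried \cite{DF}, and such ideals were studied in \cite{KM}. What we need is the case of non-abelian quotients.

Our second result computes the homology of the derived algebra $\fn':=[\fn_+,\fn_+]$. Let $-\Lambda$ be the lowest weight of $V$. For $w\in W$ and $\gamma$ in the monoid $Q_+$ generated by the simple roots, set
\begin{displaymath}
\gamma(w):=\Lambda+\rho-w(\Lambda+\rho),\qquad
W_{\gamma}:=\{w\in W:\gamma-\gamma(w)\in Q_+\}.
\end{displaymath}
Then $W_\gamma$ is a finite lower set of the Bruhat order. By a theorem of Bj\"orner \cite{Bj}, $W_\gamma\setminus\{e\}$ is the poset of cells of a regular CW complex $X_\gamma$, in which $w$ has dimension $\ell(w)-1$.

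\begin{theorem}\label{tmain2}
For all $q\geq 0$ and $\gamma\in Q_+$ we have
\begin{displaymath}
H_q(\fn',V)_{\gamma-\Lambda}\cong \widetilde{H}_{q-1}(X_\gamma;\C).
\end{displaymath}
\end{theorem}

There is a relative version for every strong ideal containing $\fn'$, which for $\fn_+$ itself is the Garland-Lepowsky theorem. In rank two we obtain a closed formula. In arbitrary rank the answer is as complicated as it could be: the homology of every finite simplicial complex occurs. For the remaining strong ideals we do not compute the homology, but we confine its weights to an explicit finite set.

Section~\ref{s2} contains the criterion and its extension to subalgebras which are not graded. In Section~\ref{s3} we prove Theorem~\ref{tmain} and bound the weights. In Section~\ref{s4} we prove Theorem~\ref{tmain2} and work out examples.

\section{Subalgebras of finite codimension in graded Lie algebras}\label{s2}

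All vector spaces are over $\C$. A {\em character} of a Lie algebra $L$ is a linear form $\chi$ vanishing on $[L,L]$, and $\C_\chi$ is the corresponding one-dimensional module.

\subsection{Graded Lie algebras}\label{s2.1}

In this section $L=\bigoplus_{d\geq 1}L_d$ is a graded Lie algebra with finite dimensional components. Graded modules are assumed to be bounded below and to have finite dimensional components.

A module over a Lie algebra $\fa$ is {\em of type} $\FP_r$ if it has a free $U(\fa)$-resolution whose terms in degrees $0,1,\dots,r$ are finitely generated. We use two standard consequences of the graded Nakayama lemma. First, a graded $L$-module $V$ has a minimal free resolution with $q$-th term $U(L)\otimes H_q(L,V)$. Hence $V$ is of type $\FP_r$ if and only if $\dim H_q(L,V)<\infty$ for all $q\leq r$. Second, a minimal homogeneous presentation of $L$ has generators and relations indexed by bases of $H_1(L)$ and $H_2(L)$. Hence $L$ is finitely presented if and only if these two spaces are finite dimensional.

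\subsection{Characters}\label{s2.2}

\begin{lemma}\label{lem3}
Let $V$ be an $L$-module and $\chi$ a character of $L$. Assume that some $x\in L$ with $\chi(x)\neq 0$ acts locally nilpotently on both $L$ and $V$. Then $H_q(L,V\otimes\C_\chi)=0$ for all $q$.
\end{lemma}

\begin{proof}
On the Chevalley-Eilenberg complex $\bigwedge^\bullet L\otimes V\otimes\C_\chi$ the element $x$ acts as the sum of the nonzero scalar $\chi(x)$ and a locally nilpotent operator. This is an automorphism of the complex. By Cartan's formula it is also homotopic to zero.
\end{proof}

\begin{lemma}\label{lem4}
Let $\fq$ be a finite dimensional positively graded Lie algebra and $N$ a finitely generated graded $\fq$-module of infinite dimension. Then $N$ has a quotient $\C_\chi$ with $\chi\neq 0$.
\end{lemma}

\begin{proof}
We use induction on $\dim\fq$. If $\fq$ is abelian, then $N$ is a finitely generated module over the polynomial ring $U(\fq)$. Its support in $\fq^*$ has positive dimension, and any nonzero point $\chi$ of the support will do.

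Let $\fq$ be non-abelian. As $\fq$ is nilpotent, $[\fq,\fq]$ contains a nonzero homogeneous central element $z$. If $N/zN$ is infinite dimensional, we apply the inductive assumption to this $\fq/\C z$-module.

Suppose that $N/zN$ is finite dimensional. Then $N$ is a finitely generated graded $\C[z]$-module. It is infinite dimensional and so has positive rank. Therefore $N/(z-1)N$ is a nonzero finite dimensional $\fq$-module on which $z$ acts as the identity. But $z$ is a sum of commutators and thus has trace zero on this module. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem5}
{\rm The trace argument is the usual proof that the Weyl algebra has no finite dimensional modules, and it needs characteristic zero. In characteristic $p$, let $\fq$ be the Heisenberg algebra with $[x,y]=z$. The elements $x^p$ and $y^p$ are central in $U(\fq)$, and the quotient of $U(\fq)$ by these two elements violates Lemma~\ref{lem4}.}
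\end{remark}

\subsection{The criterion}\label{s2.3}

\begin{theorem}\label{thm6}
Let $V$ be a graded $L$-module of type $\FP_r$ and $\ii$ a graded ideal of finite codimension in $L$. The following are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{thm6.1} $V$ is of type $\FP_r$ over $\ii$;
\item\label{thm6.2} $V$ is of type $\FP_r$ over $\ii+[L,L]$;
\item\label{thm6.3} $H_q(L,V\otimes\C_\chi)=0$ for all $q\leq r$ and all nonzero characters $\chi$ of $L$ which vanish on $\ii$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{thm6.3} is the same for $\ii$ and for $\ii+[L,L]$, so it is enough to show that \eqref{thm6.1} and \eqref{thm6.3} are equivalent.

Put $\fq:=L/\ii$ and $N_b:=H_b(\ii,V)$. Let $F_\bullet$ be the minimal free $U(L)$-resolution of $V$. Since $U(L)$ is free over $U(\ii)$, the graded $\fq$-module $N_b$ is the $b$-th homology of $U(\fq)\otimes_{U(L)}F_\bullet$. The algebra $U(\fq)$ is Noetherian, so $N_b$ is finitely generated for $b\leq r$.

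For a nonzero character $\chi$ of $\fq$ consider the Hochschild-Serre spectral sequence
\begin{equation}\label{eq1}
E^2_{a,b}=H_a(\fq,N_b\otimes\C_\chi)\ \Longrightarrow\ H_{a+b}(L,V\otimes\C_\chi).
\end{equation}
If $N_b$ is finite dimensional, then every element of $\fq$ acts nilpotently on both $\fq$ and $N_b$, by the grading. In this case the whole $b$-th row of \eqref{eq1} vanishes by Lemma~\ref{lem3}. Thus \eqref{thm6.1} implies \eqref{thm6.3}.

Assume that \eqref{thm6.1} fails, and let $q\leq r$ be minimal such that $N_q$ is infinite dimensional. By Lemma~\ref{lem4}, there is $\chi\neq 0$ such that $\C_{-\chi}$ is a quotient of $N_q$. All rows of \eqref{eq1} below the $q$-th one vanish, and hence
\begin{displaymath}
H_q(L,V\otimes\C_\chi)\cong H_0(\fq,N_q\otimes\C_\chi)\neq 0.
\end{displaymath}
So \eqref{thm6.3} fails as well.
\end{proof}

\subsection{Arbitrary subalgebras}\label{s2.4}

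\begin{theorem}\label{thm7}
Let $V$ be a graded $L$-module. Assume that $L$ is generated by elements which act locally nilpotently on both $L$ and $V$. Let $\fa$ be any subalgebra of finite codimension in $L$.
\begin{enumerate}[$($a$)$]
\item\label{thm7.1} If $V$ is of type $\FP_r$ over $L$, then $V$ is of type $\FP_r$ over $\fa$.
\item\label{thm7.2} If $L$ is finitely presented, then so is $\fa$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Case~1.} Assume that $\fa$ is graded. Then $\fa$ contains the ideal $\ii:=\bigoplus_{d>s}L_d$ for some $s$. A nonzero character of $L$ is nonzero on one of the given generators, so condition \eqref{thm6.3} of Theorem~\ref{thm6} holds by Lemma~\ref{lem3}. Under the assumption of claim \eqref{thm7.1}, the spaces $H_b(\ii,V)$ are therefore finite dimensional for $b\leq r$. As $\fa/\ii$ is finite dimensional, the spectral sequence
\begin{displaymath}
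H_a(\fa/\ii,H_b(\ii,V))\ \Longrightarrow\ H_{a+b}(\fa,V)
\end{displaymath}
proves claim \eqref{thm7.1}. Claim \eqref{thm7.2} is its special case $V=\C$, $r=2$.

{\em Case~2.} For general $\fa$, filter $L$ and $V$ by the increasing filtrations attached to their gradings, and give $\fa$ the induced filtration. Then $\overline{\fa}:=\operatorname{gr}\fa$ is a graded subalgebra of $L$ with the same codimension as $\fa$, so Case~1 applies to it. By the PBW theorem, $\operatorname{gr}U(\fa)=U(\overline{\fa})$, and $\operatorname{gr}V=V$ as $\overline{\fa}$-modules. All filtrations are exhaustive and bounded below.

Lifting minimal homogeneous generators of $\operatorname{gr}V$, we obtain a filtered free $U(\fa)$-module $F_0$ and a map $F_0\to V$ whose associated graded map is the beginning of the minimal resolution of $V$ over $\overline{\fa}$. This map is surjective, and the associated graded of its kernel is the kernel of the associated graded map. Iterating, we lift the entire minimal resolution to a free $U(\fa)$-resolution with terms of the same ranks. Claim \eqref{thm7.1} follows.

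For claim \eqref{thm7.2}, choose a finite homogeneous presentation of $\overline{\fa}$ and lift its generators to $\fa$. Every element of $\fa$ of filtration degree at most $d$ is then a Lie polynomial of weighted degree at most $d$ in these lifts. A relator of degree $d$, evaluated on the lifts, has filtration degree less than $d$. So we can add terms of lower degree to it and obtain a relation in $\fa$. Let $\fa'$ be the filtered Lie algebra defined by these finitely many corrected relations. We have surjections
\begin{displaymath}
\overline{\fa}\to\operatorname{gr}\fa'\to\operatorname{gr}\fa=\overline{\fa}
\end{displaymath}
whose composition is the identity. Hence $\fa'\to\fa$ is an isomorphism.
\end{proof}

\section{Strong ideals for Kac-Moody algebras}\label{s3}

\subsection{The BGG resolution}\label{s3.1}

Let $(a_{ij})_{i,j=1}^n$ be the Cartan matrix of $\fg$. We write $\alpha_i$, $\alpha_i^\vee$, $s_i$ and $e_i$ for the simple roots, coroots, reflections and Chevalley generators of $\fn_+$, so that $\alpha_j(\alpha_i^\vee)=a_{ij}$. The weight $\rho$ takes the value $1$ on every $\alpha_i^\vee$. We write $\beta\leq\gamma$ if $\gamma-\beta\in Q_+$, and $w'\lessdot w$ for a covering relation in the Bruhat order. The algebra $\fn_+$ is graded by the height of roots.

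Fix a dominant integral weight $\Lambda$. Let $V$ be the irreducible module with lowest weight $-\Lambda$, and let $M$ be the Verma module generated by a lowest weight vector $v$ of that weight. The following is the lowest weight form of the Bernstein-Gelfand-Gelfand resolution, see \cite{RW} and \cite[Chapter~IX]{Ku}.

\begin{enumerate}[$($I$)$]
\item\label{b1} For $w\in W$, the module $M$ has a unique submodule $M_w$ which is a Verma module of lowest weight $\gamma(w)-\Lambda$. We have $M_w\subset M_{w'}$ whenever $w'\leq w$.
\item\label{b2} There are signs $\varepsilon(w,w')$, for $w'\lessdot w$, whose product over the four edges of any Bruhat interval of length two is $-1$. The modules $C_q:=\bigoplus_{\ell(w)=q}M_w$, with differential given by $\varepsilon(w,w')$ times the inclusions $M_w\subset M_{w'}$, form a resolution of $V$.
\end{enumerate}

We also need explicit generators. If $w=s_iw'$ with $\ell(w)=\ell(w')+1$, then
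\begin{equation}\label{eq2}
\gamma(w)=\gamma(w')+k\alpha_i,\qquad k=(w'(\Lambda+\rho))(\alpha_i^\vee)>0,
\end{equation}
and $e_i^k$ takes a lowest weight vector of $M_{w'}$ to one of $M_w$. Choosing a reduced expression for each $w$, we therefore get
\begin{equation}\label{eq3}
M_w=U(\fn_+)\,u_wv,
\end{equation}
where $u_w$ is a product of Chevalley generators of total weight $\gamma(w)$.

\subsection{Proof of Theorem~\ref{tmain}}\label{s3.2}

\begin{proof}
Each $M_w$ is free of rank one over $U(\fn_+)$, and $W$ has finitely many elements of each length. By \eqref{b2}, the module $V$ is of type $\FP_r$ over $\fn_+$ for every $r$. Taking $\Lambda=0$, we see in particular that $\fn_+$ is finitely presented. The generators $e_i$ act locally nilpotently on both $\fn_+$ and $V$. So Theorem~\ref{thm7} applies for every $r$. The resolution constructed in its proof does not depend on $r$, and thus all its terms are finitely generated.
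\end{proof}

The theorem cannot be extended to other irreducible lowest weight modules:

\begin{corollary}\label{cor8}
An irreducible lowest weight $\fg$-module is finitely generated over every strong ideal if and only if it is integrable.
\end{corollary}

\begin{proof}
One implication is contained in Theorem~\ref{tmain}. For the other, let $\ii$ be the sum of all positive root spaces except that of $\alpha_i$. This is a strong ideal. If $v'$ is the lowest weight vector of our module $V'$, then, by weights, the span of all $e_i^kv'$ injects into $V'/\ii V'$. Finite generation over $\ii$ thus forces $e_i^kv'=0$ for some $k$. If this holds for every $i$, then $V'$ is integrable.
\end{proof}

\begin{corollary}\label{cor9}
No subalgebra of finite codimension in $\fn_+$ maps onto a non-abelian free Lie algebra or onto an infinite dimensional solvable Lie algebra.
\end{corollary}

\begin{proof}
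Let $\mathfrak{s}$ be a quotient of such a subalgebra. Taking preimages, we see that every subalgebra of finite codimension in $\mathfrak{s}$ is finitely generated. This excludes non-abelian free Lie algebras. It also shows, by induction, that every term of the derived series of $\mathfrak{s}$ has finite codimension.
\end{proof}

\begin{remark}\label{rem10}
{\rm Theorem~\ref{tmain}\eqref{tmain.1} needs no symmetrizability if $\fn_+$ is defined by the Serre relations. That algebra is finitely presented by definition and its generators are ad-locally nilpotent, so Theorem~\ref{thm7}\eqref{thm7.2} applies directly.}
\end{remark}

\subsection{Weights of the homology}\label{s3.3}

Let $\ii$ be a strong ideal and put $\fq:=\fn_+/\ii$. Let $m:=\dim\fq$, and let $\sigma$ be the sum of the weights of $\fq$, counted with multiplicities. The homology $H_\bullet(\ii,V)$ is computed by the complex
\begin{equation}\label{eq4}
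P_\bullet:=U(\fq)\otimes_{U(\fn_+)}C_\bullet .
\end{equation}
Here $P_q$ is a free $U(\fq)$-module with generators of weights $\gamma(w)-\Lambda$, where $\ell(w)=q$.

\begin{proposition}\label{prop11}
If $\gamma-\Lambda$ is a weight of $H_q(\ii,V)$, then there are $u,w\in W$ with $\ell(u)=q$ and $\ell(w)=q+m$ such that
\begin{displaymath}
\gamma(u)\leq\gamma\leq\gamma(w)-\sigma.
\end{displaymath}
\end{proposition}

\begin{proof}
The first inequality holds for all weights of $P_q$. To prove the second, let $N$ be a finite dimensional graded $\fq$-module. Poincar\'e duality for $\fq$ shows that $\operatorname{Ext}^a_{U(\fq)}(N,U(\fq))$ vanishes for $a\neq m$, and that for $a=m$ it has the same weights as $N^*\otimes\bigwedge^m\fq^*$.

By Theorem~\ref{tmain}, this applies to every $N=H_b(\ii,V)$. The spectral sequence
\begin{displaymath}
\operatorname{Ext}^a_{U(\fq)}(H_b(\ii,V),U(\fq))\ \Longrightarrow\
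H^{a+b}\operatorname{Hom}_{U(\fq)}(P_\bullet,U(\fq))
\end{displaymath}
is therefore concentrated in the column $a=m$. Consequently $\Lambda-\gamma-\sigma$ is a weight of $\operatorname{Hom}_{U(\fq)}(P_{q+m},U(\fq))$. Every such weight lies in $\Lambda-\gamma(w)+Q_+$ for some $w$ of length $q+m$.
\end{proof}

For $\Lambda=0$ and $q=1,2$, this bounds the degrees of the generators and of the relations of $\ii$ in terms of its codimension.

\section{Ideals containing the derived algebra}\label{s4}

\subsection{Bruhat complexes}\label{s4.1}

For a lower set $K$ of the Bruhat order, let $C(K)$ be the complex with basis $[w]$, $w\in K$, where $[w]$ has degree $\ell(w)$ and
\begin{displaymath}
\partial[w]=\sum_{w'\lessdot w}\varepsilon(w,w')[w'].
\end{displaymath}

By \eqref{b1}, the relation $w'\leq w$ implies $\gamma(w')\leq\gamma(w)$. By \eqref{eq2}, the height of $\gamma(w)$ is at least $\ell(w)$. So $W_\gamma$ is a finite lower set. It contains $e$ if $\gamma\in Q_+$, and we put $W_\gamma:=\varnothing$ for $\gamma\notin Q_+$.

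Changing the signs of basis vectors, we may assume that $\varepsilon(s_i,e)=1$ for all $i$. On a regular CW complex, every system of signs with this normalization and the property stated in \eqref{b2} is the system of incidence numbers for some orientation of the cells. Hence, for $\gamma\in Q_+$, the complex $C(W_\gamma)$ is the augmented cellular chain complex of $X_\gamma$, shifted by one:
\begin{equation}\label{eq5}
H_q(C(W_\gamma))\cong\widetilde{H}_{q-1}(X_\gamma;\C).
\end{equation}
As usual, $\widetilde{H}_{-1}(\varnothing;\C)=\C$.

\subsection{Proof of Theorem~\ref{tmain2}}\label{s4.2}

The strong ideals containing $\fn'$ are the ideals
\begin{displaymath}
\ii_J:=\fn'\oplus\bigoplus_{i\notin J}\C e_i,\qquad J\subset\{1,\dots,n\}.
\end{displaymath}
In view of \eqref{eq5}, Theorem~\ref{tmain2} is the case $J=\{1,\dots,n\}$ of the following statement. Its proof identifies \eqref{eq4} with a cellular complex of monomials in the sense of \cite{BS}.

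\begin{theorem}\label{thm12}
For all $J$, $q$ and $\gamma\in Q_+$ we have
\begin{displaymath}
H_q(\ii_J,V)_{\gamma-\Lambda}\cong
H_q\Big(C(W_\gamma)\Big/\sum_{i\notin J}C(W_{\gamma-\alpha_i})\Big).
\end{displaymath}
For $j\in J$, the action of $e_j$ on the left hand side is induced by the inclusion $W_\gamma\subset W_{\gamma+\alpha_j}$.
\end{theorem}

\begin{proof}
We first take $\ii=\fn'$. Then $U(\fq)=\C[x_1,\dots,x_n]$, where $x_i$ is the image of $e_i$. For $\beta=\sum_ib_i\alpha_i\in Q_+$ write $x^\beta:=\prod_ix_i^{b_i}$. Let $p_w$ be the image of $u_wv\in M_w$ in the complex \eqref{eq4}. These elements form a basis of $P_\bullet$ over $U(\fq)$.

Let $w'\lessdot w$. By \eqref{b1} and \eqref{eq3}, we have $u_w=u\,u_{w'}$ for some $u\in U(\fn_+)$. The images of $u_w$ and $u_{w'}$ in $U(\fq)$ are $x^{\gamma(w)}$ and $x^{\gamma(w')}$, since both elements are products of Chevalley generators. As $U(\fq)$ is a domain, the image of $u$ is $x^{\gamma(w)-\gamma(w')}$. So the differential of $P_\bullet$ is
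\begin{displaymath}
\partial p_w=\sum_{w'\lessdot w}\varepsilon(w,w')\,x^{\gamma(w)-\gamma(w')}p_{w'}.
\end{displaymath}

The component of $P_\bullet$ of weight $\gamma-\Lambda$ has the basis $x^{\gamma-\gamma(w)}p_w$, where $w\in W_\gamma$. Sending this vector to $[w]$ identifies the component with $C(W_\gamma)$. Multiplication by $x_j$ then becomes the inclusion $C(W_\gamma)\subset C(W_{\gamma+\alpha_j})$.

Finally, the complex \eqref{eq4} for $\ii_J$ is obtained from the one for $\fn'$ by dividing out the images of all $x_i$ with $i\notin J$. This gives the stated quotient.
\end{proof}

For $J=\varnothing$ the quotient is spanned by those $[w]$ for which $\gamma(w)=\gamma$, and we recover the Garland-Lepowsky theorem.

\subsection{Examples}\label{s4.3}

In this subsection $\Lambda=0$. For $i\neq j$ we have
\begin{equation}\label{eq6}
\gamma(s_i)=\alpha_i,\qquad \gamma(s_is_j)=\alpha_j+(1-a_{ij})\alpha_i.
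\end{equation}

We begin with generators. For nonzero $\gamma=\sum_i\gamma_i\alpha_i\in Q_+$, let $\Gamma_\gamma$ be the graph whose vertices are the $i$ with $\gamma_i>0$, and in which distinct $i$ and $j$ are joined if $\gamma_i>-a_{ij}$ or $\gamma_j>-a_{ji}$.

\begin{corollary}\label{cor13}
In a minimal set of weight vectors generating the Lie algebra $\fn'$, the number of generators of weight $\gamma$ is one less than the number of connected components of $\Gamma_\gamma$.
\end{corollary}

\begin{proof}
By \eqref{eq6}, the graph $\Gamma_\gamma$ is the $1$-skeleton of $X_\gamma$ with double edges identified. Now apply Theorem~\ref{tmain2} with $q=1$.
\end{proof}

For squarefree weights, Theorem~\ref{tmain2} takes the form of Hochster's formula for Stanley-Reisner rings, see \cite{Ho}.

\begin{corollary}\label{cor14}
\begin{enumerate}[$($a$)$]
\item\label{cor14.1} If $\gamma=\sum_{i\in S}\alpha_i$, then $X_\gamma$ is the simplicial complex of independent sets of the Dynkin diagram restricted to $S$.
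\item\label{cor14.2} For every finite simplicial complex $K$ there are a simply laced Kac-Moody algebra and a weight $\gamma$ such that $H_q(\fn')_\gamma\cong\widetilde{H}_{q-1}(K;\C)$ for all $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $w$ is not a product of distinct commuting simple reflections, then the subword property gives $w\geq s_is_j$ for some $i\neq j$ with $a_{ij}\neq 0$. By \eqref{eq6}, such $w$ is not in $W_\gamma$. If $w$ is such a product, then $\gamma(w)$ is the sum of the corresponding simple roots. This proves claim \eqref{cor14.1}.

For claim \eqref{cor14.2}, take the Dynkin diagram whose vertices are the nonempty faces of $K$, with two faces joined if neither contains the other. Its complex of independent sets is the barycentric subdivision of $K$.
\end{proof}

Finally, let $n=2$, $a_{12}=-a$ and $a_{21}=-b$, where $ab\geq 4$. Define two sequences by $A_0=B_0=0$, $A_1=B_1=1$ and
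\begin{displaymath}
A_{q+1}=aB_q-A_{q-1}+1,\qquad B_{q+1}=bA_q-B_{q-1}+1.
\end{displaymath}

\begin{proposition}\label{prop15}
The weights of $H_q(\fn')$ are the elements $\gamma_1\alpha_1+\gamma_2\alpha_2$ of $Q_+$ with $A_q\leq\gamma_1<A_{q+1}$ and $B_q\leq\gamma_2<B_{q+1}$, each with multiplicity one. In particular,
\begin{displaymath}
\dim H_q(\fn')=(A_{q+1}-A_q)(B_{q+1}-B_q).
\end{displaymath}
\end{proposition}

\begin{proof}
The case $q=0$ is clear. For $q\geq 1$ the group $W$ has two elements of length $q$, namely $y_q=s_1s_2\cdots$ and $z_q=s_2s_1\cdots$, and both lie above all shorter elements. By induction, \eqref{eq2} gives
\begin{displaymath}
\gamma(y_q)=A_q\alpha_1+B_{q-1}\alpha_2,\qquad
\gamma(z_q)=A_{q-1}\alpha_1+B_q\alpha_2.
\end{displaymath}
Both sequences are non-decreasing, because $\gamma(\cdot)$ is monotone for the Bruhat order.

Let $\gamma\neq 0$. If $W_\gamma$ has a unique maximal element, then $X_\gamma$ is a closed ball. Otherwise the maximal elements are $y_q$ and $z_q$ for some $q$, and $X_\gamma$ is a sphere of dimension $q-1$. The latter happens exactly when $W_\gamma$ contains $y_q$ and $z_q$, but neither $y_{q+1}$ nor $z_{q+1}$. This is equivalent to the stated inequalities, and Theorem~\ref{tmain2} completes the proof.
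\end{proof}

For affine $\mathfrak{sl}_2$, where $a=b=2$, the algebra $\fn'$ is the smallest basic ideal of \cite{BM} and we get $\dim H_q(\fn')=(q+1)^2$. For the hyperbolic algebra with $a=b=3$ the Betti numbers are the squares of every second Fibonacci number:
\begin{displaymath}
1,\,9,\,64,\,441,\,3025,\dots
\end{displaymath}

In these examples the generating function of the Betti numbers is rational. We leave the following two questions open.

\begin{problem}\label{problem16}
{\em Is the series $\sum_q\dim H_q(\ii)\,x^q$ rational for every strong ideal $\ii$?}
\end{problem}

\begin{problem}\label{problem17}
{\em Let the Cartan matrix be indecomposable. Must a nonzero ideal of $\fb$, which lies in $\fn_+$ and is finitely generated as a Lie algebra, be strong?}
\end{problem}

\end{document}
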